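\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PE}{\mathrm{PE}}
\newcommand{\hG}{\hat\Gamma}

\title{Residual Variance and Prediction Error of Autoregressions of Order Proportional to the Sample Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Autoregressions of order $p$ fitted to $n$ observations of a stationary Gaussian process are studied for $p/n\to\gamma$, a regime so far described by formulae taken from simulations or borrowed from regression. For the Whittle and Yule--Walker estimators and all $\gamma<1$, the residual variance and the prediction error are shown to converge to curves that do not depend on the process. The same holds for the least squares residual variance if $\gamma<1/4$. For the Whittle estimator the curves are $e^{-\gamma}$ and $e^{\gamma}$ up to errors of order $e^{-c/\gamma}$, so that Akaike's criterion estimates the logarithmic prediction error correctly to all orders in $\gamma$. The regression formulae fail at second order. The empirical formulae of Broersen fail at third order for Yule--Walker and at fourth order for least squares.
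\end{abstract}

\section{Introduction}

Let $Y_1,\dots,Y_n$ be consecutive values of a stationary Gaussian process with Wold representation
\begin{equation}\label{eq:model}
Y_t=\sum_{i\ge0}\psi_i\epsilon_{t-i},\qquad \psi_0=1,\qquad \epsilon_t\ \text{i.i.d. }N(0,1).
\end{equation}
The unit innovation variance is only a normalisation. We assume that the spectral density $\rho(\omega)=|\sum_j\psi_je^{\mathrm ij\omega}|^2$ takes values in $[\delta,1/\delta]$ for some $\delta>0$, and we impose no smoothness on it. A standard way to forecast such a process, or to estimate $\rho$, is to fit a long autoregression. One chooses $\hat a=(1,\hat a_1,\dots,\hat a_p)^T$ to minimise $a^T\hG_pa$ subject to $a_0=1$, where
\[
\hG_p=n^{-1}H^TH,\qquad H=(y_{t-j})_{t\in\mathcal T,\ 0\le j\le p}.
\]
Three versions are common.
\begin{itemize}
\item \emph{Whittle} (W): $\mathcal T=\{1,\dots,n\}$ and $y$ is the $n$-periodic extension of the data. The criterion is then a weighted sum of the periodogram over the Fourier frequencies.
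\item \emph{Yule--Walker} (YW): $\mathcal T=\mathbb Z$ and $y$ is the data padded with zeros.
\item \emph{Least squares} (LS): $\mathcal T=\{1,\dots,n\}$ and $y_t=Y_t$. Here $n$ counts equations, so $n+p$ values are observed.
\end{itemize}
With $\Gamma_p$ the covariance matrix of $(Y_t,\dots,Y_{t-p})$, the residual variance and the prediction error on an independent realisation are
\[
\hat\sigma_p^2=\hat a^T\hG_p\hat a,\qquad \PE_p=\hat a^T\Gamma_p\hat a .
\]
Most order selection criteria are estimates of the second quantity in terms of the first.

If $p$ grows slowly, the behaviour of both is well understood. The estimation error lowers $\hat\sigma^2_p$ and raises $\PE_p$ by about $p/n$, which leads to the criteria of Akaike \cite{Aka70,Aka74}. The classical justifications require $p^2/n\to0$ or more; see \cite{Berk,Shibata,IngWei}. Candidate orders that are a sizeable fraction of $n$ are nevertheless used in practice, and two kinds of formulae have been proposed for them.

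The first kind is borrowed from regression. For a Gaussian design with independent rows and $p/n\to\gamma$, the residual variance tends to $1-\gamma$ and the prediction error to $1/(1-\gamma)$; see \cite{BF,HMRT}. The corrected criterion of \cite{HT} was also derived for regression and then carried over to time series. However, the design of an autoregression has only about $n$ independent entries instead of $np$, and its response is a shift of its columns.

The second kind is the finite sample theory of Broersen \cite{BW,Bro}. For a record of length $N$ it approximates the two expectations by $\prod_{i\le p}(1-v_i)$ and $\prod_{i\le p}(1+v_i)$, where
\begin{equation}\label{eq:broersen}
v_i=\frac{N-i}{N(N+2)}\quad\text{(YW)},\qquad v_i=\frac1{N+2-2i}\quad\text{(LS)}.
\end{equation}
These coefficients were inferred from simulations. To our knowledge it has not been established that $\hat\sigma_p^2$ and $\PE_p$ have limits when $p/n\to\gamma>0$, nor whether either kind of formula describes them.

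The closest rigorous results concern eigenvalues. Limiting spectral distributions were obtained for random Toeplitz and Hankel matrices in \cite{BDJ,HM}, for their rectangular versions in \cite{BGS}, and for sample autocovariance matrices in \cite{BBS}. These distributions are known through their moments and have no known closed form. Moreover, weak convergence does not control the logarithm or the inverse of $\hG_p$, on which our two quantities depend.

In this paper we prove that the limits exist and are the same for all processes \eqref{eq:model}, and we determine their behaviour for small $\gamma$. For the Whittle estimator the entire expansion can be summed. To do so we replace the Fourier frequencies by a continuum. This device goes back to Koopmans \cite{Koop}, and for fixed $p$ it is related to the approximations of Daniels \cite{Dan}. It turns the periodogram into a gamma random measure, whose partial autocorrelations are exactly independent by a theorem of Killip and Nenciu \cite{KN}.

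The limits are derived in Section~\ref{sec:limits} and set against the existing formulae in Section~\ref{sec:comparison}. Section~\ref{sec:conclusions} lists what remains open. All proofs are given in the Appendix.

\section{Limits of the Estimators}\label{sec:limits}

\subsection{Spectral Representation}

For $\lambda\ge0$ put $s_k(\lambda)=\min\{a^T(\hG_k+\lambda\Gamma_k)a:a_0=1\}$. This quantity is non-increasing in $k$, and increasing and concave in $\lambda$. It satisfies $s_k(0)=\hat\sigma_k^2$ and $s_k'(0)=\PE_k$. Let $x_0,\dots,x_p$ be the eigenvalues of $\Gamma_p^{-1}\hG_p$ and let $\nu_{n,p}=n^{-1}\sum_i\delta_{x_i}$. Since $s_k(\lambda)$ is a ratio of consecutive principal minors,
\begin{align}
\frac1n\sum_{k=0}^p\log s_k(\lambda)&=\int\log(x+\lambda)\,d\nu_{n,p}+\frac1n\log\det\Gamma_p,\label{eq:logdet}\\
\frac1n\sum_{k=0}^p\frac{\PE_k}{\hat\sigma_k^2}&=\int x^{-1}d\nu_{n,p}.\label{eq:trace}
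\end{align}
The second identity is the derivative of the first at $\lambda=0$. The last term in \eqref{eq:logdet} tends to zero by the Kolmogorov--Szeg\H{o} formula.

To describe the limit of $\nu_{n,p}$, let $\mathcal D_k$ be the set of permutations $\tau$ of $\{1,\dots,k\}$ without fixed points, and let $l(\tau)$ be $k$ minus the number of cycles. For $u\in[0,1]^k$ put $u_{k+1}=u_1$ and $d_i=u_{i+1}-u_i$. Define
\[
P_\tau=\Big\{u\in[0,1]^k:\ \sum_{i\in C}d_i=0\ \text{ for every cycle $C$ of }\tau\Big\}.
\]
As coordinates on $P_\tau$ we take $u_1$ and the $d_i$, omitting one index from each cycle. Integrals over $P_\tau$ refer to Lebesgue measure in these $l(\tau)+1$ coordinates. For a cycle $C$, let $R_C$ be the range (maximum minus minimum) of the partial sums, taken along the cycle, of
\[
0\quad\text{(W)},\qquad d_i\quad\text{(YW)},\qquad u_{\tau(i)}-u_{i+1}\quad\text{(LS)}.
\]
In all cases $0\le R_C\le k$.

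\begin{lemma}\label{lem:esd}
If $p/n\to\gamma\in(0,1)$, then $\nu_{n,p}$ converges weakly in probability to a measure $\nu_\gamma$ of mass $\gamma$. This measure depends only on $\gamma$ and on the estimator, and it is determined by its moments. Moreover,
\begin{equation}\label{eq:moments}
M_k(\gamma):=\int(x-1)^kd\nu_\gamma=\sum_{\tau\in\mathcal D_k}\gamma^{l(\tau)+1}\int_{P_\tau}\prod_C(1-\gamma R_C)_+ ,
\end{equation}
for all $k\ge1$ in the cases YW and LS, and for $k\gamma<1$ in the case W.
\end{lemma}

The proof, in \ref{app:esd}, uses the moment method of \cite{BDJ,HM}. The next lemma controls the small eigenvalues and is proved in \ref{app:small}.

\begin{lemma}\label{lem:small}
Let $p/n\to\gamma>0$.
\begin{itemize}
\item[(i)] For W and YW with $\gamma\le\gamma_1<1$, we have $\int x^{-3/2}d\nu_{n,p}\le Z_n+o_P(1)$, where $Z_n\ge0$ and $\E Z_n\le C(\gamma_1,\delta)$.
\item[(ii)] For LS with $\gamma<1/4$ and $0<\lambda\le(\delta\gamma/4)^2$,
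\[
\limsup_n\E\int\log(1+\lambda/x)\,d\nu_{n,p}\le C(\delta)\{\log(1/\lambda)\}^{-1/2}.
\]
\end{itemize}
By Fatou's lemma the corresponding integrals with respect to $\nu_\gamma$ obey the same bounds.
\end{lemma}

\subsection{Limiting Curves}

Let $\gamma_*=1$ for W and YW, and $\gamma_*=1/4$ for LS.

\begin{theorem}\label{thm:limit}
The function $\gamma\mapsto\int\log x\,d\nu_\gamma$ is finite and concave on $(0,\gamma_*)$. Denote its right derivative by $\log r(\gamma)$.
\begin{itemize}
\item[(i)] If $p/n\to\gamma\in(0,\gamma_*)$ and $r$ is continuous at $\gamma$, then $\hat\sigma_p^2\to r(\gamma)$ in probability.
\item[(ii)] For W and YW there is a function $q$ with $\int_0^\gamma q(\kappa)/r(\kappa)\,d\kappa=\int x^{-1}d\nu_\gamma$ such that, for every $\gamma<1$,
\[
\int_0^\gamma\big|\PE_{\lfloor\kappa n\rfloor}-q(\kappa)\big|\,d\kappa\to0\quad\text{in probability}.
\]
\end{itemize}
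\end{theorem}

As $r$ is monotone, (i) excludes at most countably many $\gamma$. At such a point the proof places $\hat\sigma_p^2$ asymptotically between the one-sided limits of $r$. Since $\hat\sigma_p^2\le\hat\sigma_0^2$, the expectations in (i) converge as well.

\subsection{The Exponential Law and Boundary Corrections}

For $k\gamma<1$ the right side of \eqref{eq:moments} is a polynomial $m_k(\gamma)$ whose terms have degree at least $k/2+1$. Expanding $\log x$ and $1/x$ around $x=1$ therefore gives well defined formal power series
\[
\mathcal A(\gamma)=\sum_{k\ge2}\frac{(-1)^{k-1}}k\,m_k(\gamma),\qquad
\mathcal B(\gamma)=\gamma+\sum_{k\ge2}(-1)^km_k(\gamma).
\]
The individual volumes in \eqref{eq:moments} follow no evident pattern, but for W the alternating sums collapse. This is the central step of the paper, and its proof is in \ref{app:sum}.

\begin{lemma}\label{lem:sum}
For W, $\ \mathcal A(\gamma)=-\gamma^2/2$ and $\mathcal B(\gamma)=(e^{2\gamma}-1)/2$.
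\end{lemma}

\begin{theorem}\label{thm:exp}
For W there are absolute constants $c,C>0$ such that, for all sufficiently small $\gamma$,
\[
|r(\gamma)-e^{-\gamma}|\le Ce^{-c/\gamma},\qquad \int_0^\gamma|q(\kappa)-e^{\kappa}|\,d\kappa\le Ce^{-c/\gamma}.
\]
\end{theorem}

The identity $r(\gamma)=e^{-\gamma}$ cannot hold on all of $(0,1)$. For white noise, $\hG_p$ is a principal submatrix of the circulant whose eigenvalues are the periodogram ordinates. By interlacing, $\nu_\gamma$ tends to the standard exponential law as $\gamma\to1$. Fatou's lemma then gives
\[
\limsup_{\gamma\to1}\int\log x\,d\nu_\gamma\le\int_0^\infty e^{-x}\log x\,dx=-0.577\ldots<-1/2.
\]

The other two estimators differ from W only through the ranges $R_C$, which account for the ends of the record.

\begin{theorem}\label{thm:exp2}
As $\gamma\to0$,
\begin{align*}
\text{YW:}\quad&\log r(\gamma)=-\gamma+\tfrac12\gamma^2+\tfrac13\gamma^3+O(\gamma^4),\\
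&\int_0^\gamma\big|\log q(\kappa)-(\kappa-\tfrac12\kappa^2-\tfrac13\kappa^3)\big|\,d\kappa=O(\gamma^5),\\
\text{LS:}\quad&\log r(\gamma)=-\gamma-\tfrac13\gamma^3-\tfrac38\gamma^4+O(\gamma^5).
\end{align*}
\end{theorem}

\section{Comparison with Existing Formulae}\label{sec:comparison}

In \eqref{eq:broersen} the record length is $N=n$ for YW and $N=n+p$ for LS. The products $\prod_{i\le p}(1-v_i)$ therefore converge to $\exp(-\gamma+\gamma^2/2)$ and $\{(1-\gamma)/(1+\gamma)\}^{1/2}$, respectively. Table~\ref{tab:compare} compares these limits with the true ones.

\begin{table}[h]
\centering
\begin{tabular}{lrrrr}
\toprule
&$\gamma$&$\gamma^2$&$\gamma^3$&$\gamma^4$\\
\midrule
Regression with independent rows&$-1$&$-1/2$&$-1/3$&$-1/4$\\
Whittle, Theorem~\ref{thm:exp}&$-1$&$0$&$0$&$0$\\
Yule--Walker, Theorem~\ref{thm:exp2}&$-1$&$1/2$&$1/3$&\\
Yule--Walker, formula \eqref{eq:broersen}&$-1$&$1/2$&$0$&\\
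Least squares, Theorem~\ref{thm:exp2}&$-1$&$0$&$-1/3$&$-3/8$\\
Least squares, formula \eqref{eq:broersen}&$-1$&$0$&$-1/3$&$0$\\
\bottomrule
\end{tabular}
\caption{\small Coefficients in the expansion of the logarithm of the limiting residual variance.}
\label{tab:compare}
\end{table}

The regression formula is wrong at second order for all three estimators, even for Gaussian white noise. Neither formula in \eqref{eq:broersen} is asymptotically exact. Both are, however, correct at second order, and the one for LS is correct at third order too. This is consistent with their reported accuracy in simulations.

For order selection, Theorems~\ref{thm:limit} and \ref{thm:exp} together with $\PE_p\ge1$ give, for W and small $\gamma$,
\[
\frac1n\sum_{p\le\gamma n}\Big|\log\hat\sigma_p^2+\frac{2p}n-\log\PE_p\Big|\le Ce^{-c/\gamma}+o_P(1).
\]
Thus Akaike's penalty $2p/n$ needs no correction of any polynomial order as an estimator of $\log\PE_p$. The penalty that is exact in regression, $-2\log(1-\gamma)=2\gamma+\gamma^2+\cdots$, is too large. For YW the correct penalty is $2\gamma-\gamma^2-\frac23\gamma^3+\cdots$, so the second order correction has the opposite sign to the one in regression.

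\section{Conclusions}\label{sec:conclusions}

Autoregressions of order proportional to the sample size have deterministic limits for the residual variance and the prediction error. These limits do not depend on the spectral density and differ from those of regression with independent rows. For the Whittle estimator they follow an exponential law up to terms smaller than every power of $\gamma$.

Several questions are not answered here. The prediction error converges in mean over the orders, and we have not proved convergence for each single order. For least squares only the residual variance with $\gamma<1/4$ is covered. Burg's estimator, the forward--backward estimator and non-Gaussian innovations are not treated. Finally, the curves are characterised through $\nu_\gamma$, and we have no closed form that is valid for all $\gamma$.

\appendix
\section{Auxiliary Results}

Below, $C$ and $c$ denote positive constants that may depend on $\delta$. The letter $C$ also indexes cycles.

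\subsection{Proof of Lemma~\ref{lem:esd}}\label{app:esd}

\emph{White noise.} Let $Y=\epsilon$, so that $\E\hG_p=\Gamma_p=I$. With $j_{k+1}=j_1$,
\[
\tr(\hG_p-I)^k=n^{-k}\sum_{j_1,\dots,j_k}\ \sum_{t_1,\dots,t_k}\ \prod_{i=1}^k\big(y_{t_i-j_i}y_{t_i-j_{i+1}}-\E y_{t_i-j_i}y_{t_i-j_{i+1}}\big).
\]
Call $y_{t_i-j_i}$ the left and $y_{t_i-j_{i+1}}$ the right factor of $i$. By Isserlis' formula, the expectation is a sum over those pairings of the $2k$ factors that never join the two factors of the same $i$. Such a pairing splits $\{1,\dots,k\}$ into, say, $b$ cycles. On each cycle $C$, one time index determines the others. Closing the cycle imposes one equation $\sum_{i\in C}\pm(j_{i+1}-j_i)=0$, read modulo $n$ in the case W.

The only linear relation among the increments $j_{i+1}-j_i$ is that they sum to zero. Hence the $b$ equations are independent unless the signs are constant on each cycle, that is, unless every pair joins a right factor to a left factor. A pairing with independent equations contributes $O(n^{-k}n^bn^{k-b})=O(1)$ and can be neglected.

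Each remaining pairing joins the right factor of $i$ to the left factor of $\tau(i)$, for some $\tau\in\mathcal D_k$. Its free column variables are $j_1$ and all increments but one in each cycle. Given $j=pu$, the number of choices of the time indices on a cycle is $(n-pR_C)_+$. Indeed, for YW the positions $t_i-j_i$ must lie in $[1,n]$, and they move by $-(j_{i+1}-j_i)$ along the cycle. For LS the $t_i$ must lie in $[1,n]$, and they move by $j_{\tau(i)}-j_{i+1}$. For W there is no constraint.

After division by $n$ we obtain Riemann sums that converge to \eqref{eq:moments}. In the case W each cycle sum may also equal one of finitely many non-zero multiples of $n$. This adds further convergent Riemann sums, and it cannot occur if $kp<n$. Every $\tau$ contributes at most $2^k$ in the limit. So $|M_k|\le2^kk!$, the moments determine $\nu_\gamma$, and $\E\nu_{n,p}\to\nu_\gamma$ weakly.

Let $s\mapsto f(s^2)$ be bounded and $1$-Lipschitz. Each $\epsilon_t$ occurs at most $p+1$ times in $H$. By the Hoffman--Wielandt inequality for singular values, $\int f\,d\nu_{n,p}$ is thus an $n^{-1/2}$-Lipschitz function of the $\epsilon_t$. Its variance is at most $1/n$ by the Gaussian Poincar\'e inequality, which gives convergence in probability.

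\emph{General case.} Let $H_\epsilon$ be built from $\epsilon$ in the same way as $H$ from $Y$. Let $\Psi=(\psi_{i-j})_{0\le i,j\le p}$, with $\psi_i=0$ for $i<0$, and put $b_h=\sum_{i>h}\psi_i^2$. Fix $h$. Apart from $O(nh)$ entries, which lie in the last $h$ columns or near the ends of the record, the two expansions of an entry of $H$ and of $H_\epsilon\Psi$ share their first $h+1$ terms. Their difference then has mean square at most $4b_h$. As $b_h\to0$, we get $\E\|H-H_\epsilon\Psi\|_F^2=o(n^2)$.

Next, $\Gamma_p-\Psi^T\Psi$ is positive semidefinite with trace $\sum_{h\le p}b_h=o(n)$, and $\Gamma_p\ge\delta I$. So the singular values $\varsigma_i$ of $\Psi\Gamma_p^{-1/2}$ are at most one and satisfy $\sum_i(1-\varsigma_i)^2\le\sum_i(1-\varsigma_i^2)=o(n)$. Hence $\|\Psi\Gamma_p^{-1/2}-Q\|_F^2=o(n)$ for a deterministic orthogonal matrix $Q$. Since $\E H_\epsilon^TH_\epsilon=nI$, it follows that
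\[
\E\|H\Gamma_p^{-1/2}-H_\epsilon Q\|_F^2=o(n^2).
\]
A second use of the Hoffman--Wielandt inequality completes the proof.

\subsection{Proof of Lemma~\ref{lem:small}}\label{app:small}

Since $\rho\ge\delta$, we may write $Y=\sqrt\delta\,\xi+Y'$, where $\xi$ is standard white noise independent of $Y'$. Since $\Gamma_p\le I/\delta$, it suffices to bound the eigenvalues of $\hG_p$ from below.

\medskip\noindent
$(i)$ The residuals for W arise from those for YW by adding the entries $t$ and $t+n$. Thus $\hG_p^{\rm YW}\ge\frac12\hG_p^{\rm W}$, and only W needs to be considered. Put $w_j=n^{-1}|\sum_tY_te^{2\pi\mathrm ijt/n}|^2$ and $A_j=\sum_ka_ke^{2\pi\mathrm ijk/n}$. Then
\[
a^*\hG_pa=n^{-1}\sum_{j\bmod n}w_j|A_j|^2,\qquad \|a\|^2=n^{-1}\sum_{j\bmod n}|A_j|^2.
\]
Choose an integer $L$ with $\gamma_1+1/L<1$. Let $D$ be the set of $j$ such that $w_j<w_k$ for all $k\ne j$ within cyclic distance $L$. Its points are more than $L$ apart.

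The large sieve inequality \cite{MV} states that $\sum_i|\sum_{k=0}^pa_ke^{2\pi\mathrm ik\omega_i}|^2\le(p+1+1/\Delta)\|a\|^2$ for points $\omega_i$ that are $\Delta$-separated modulo one. It gives $n^{-1}\sum_{j\notin D}|A_j|^2\ge c\|a\|^2$ for large $n$. Consequently $a^*\hG_pa\ge ct\|a\|^2$ whenever $A_j=0$ for all $j\notin D$ with $w_j<t$. By the min-max principle,
\[
\tr\hG_p^{-3/2}\le C\sum_{j\notin D}w_j^{-3/2}.
\]

Let $j$ be further than $L$ from both $0$ and $n/2$. Given $Y'$, the variables $w_{j-L},\dots,w_{j+L}$ are independent, and each is below $t$ with probability at most $t/\delta$. If $j\notin D$, one of its neighbours is at most $w_j$. Therefore $P(w_j<t,\ j\notin D)\le2L(t/\delta)^2$, and $\E(w_j^{-3/2};\,j\notin D)\le1+6L/\delta^2$. These indices make up $Z_n$. For each of the $O(L)$ remaining indices, $w_j^{-3/2}=O_P(1)$.

\medskip\noindent
$(ii)$ Put $m=p+1$, so that $4m\le n$ for large $n$. Add rows $t$ and $t+m$ of $H$ for $t=1,\dots,m$. The result is the circulant generated by $Y_1,\dots,Y_m$ plus a matrix that involves only other values of $Y$. Do the same for $t=2m+1,\dots,3m$. Dividing by $\sqrt m$ and conjugating by the unitary Fourier matrix $\mathcal F$, we obtain $m\times m$ matrices $U$ and $V$ with
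\[
\mathcal F^*\hG_p\mathcal F\ge\frac m{2n}(U^*U+V^*V),\qquad \E\|U\|_F^2,\ \E\|V\|_F^2\le4m/\delta.
\]
Here $V=\sqrt\delta\diag(\zeta)+L_V$. The vector $\zeta$ is the normalised Fourier transform of $\xi_{2m+1},\dots,\xi_{3m}$, and it is independent of $(U,L_V)$. The matrix $U$ has the same form, with its own Fourier vector.

Let $V_S$ consist of the rows of $V$ with indices in $S$. We claim that, if $S$ and $G>0$ are functions of $(U,L_V)$, then
\begin{equation}\label{eq:mahler}
\E_\zeta\log\det(V_SGV_S^*)\ge\log\det G_{SS}-C|S|.
\end{equation}
The determinant is the squared norm of the exterior product of the rows of $V_SG^{1/2}$. This product is affine in each $\zeta_j$, and its coefficient of $\prod_{j\in S}\zeta_j$ has squared norm $\delta^{|S|}\det G_{SS}$. The $\zeta_j$ form independent pairs $(z,\bar z)$ with $z$ standard complex Gaussian, together with at most two real Gaussians. For vectors $P_0,\dots,P_3$ we have
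\[
\E\log\|P_0+P_1z+P_2\bar z+P_3|z|^2\|\ge\log\max_i\|P_i\|-C,
\]
and likewise for an affine function of a real Gaussian. To see this, project onto the direction of the largest $P_i$, which gives a scalar quadratic polynomial in $\mathrm{Re}\,z$ and $\mathrm{Im}\,z$. Then factorise in one variable at a time and use $\E\log|g-w|\ge\log(1+|w|)-C$, valid for $g\sim N(0,1)$ and all $w\in\mathbb C$. Applying this bound to one pair after another proves \eqref{eq:mahler}.

Let $\eta_i$ be the eigenvalues of $U^*U$ and let $k(t)$ count those below $t$. The same argument for $U$, with $G=I$ and all rows, gives $\E\sum_i\log\eta_i\ge-Cm$. As $\E\sum_i\eta_i\le Cm$, it follows that
\begin{equation}\label{eq:count}
\E k(t)\le Cm/\log(1/t),\qquad 0<t<1.
\end{equation}

Put $\mu=2n\lambda/(m\delta)$, which is at most $\sqrt\lambda$ for large $n$. Let $k=k(\mu)$ and $G=(U^*U)^{-1}$. The sum of the principal $k\times k$ minors of $G$ is at least $\prod_{\eta_i<\mu}\eta_i^{-1}$. So there is a set $S$ of size $k$ with $\det G_{SS}\ge\binom mk^{-1}\prod_{\eta_i<\mu}\eta_i^{-1}$. Let $T=U^*U+V_S^*V_S$. We have $\det T=\det(U^*U)\det(I+V_SGV_S^*)$, so \eqref{eq:mahler} yields
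\[
\E_\zeta\log\det T\ge\sum_{\eta_i\ge\mu}\log\eta_i-\log\binom mk-Ck.
\]
The same factorisation of $\det(T+\mu I)$ and the inequality of arithmetic and geometric means give
\[
\log\det(T+\mu I)\le\sum_{\eta_i\ge\mu}\log(\eta_i+\mu)+k\log\big(2\mu+2\|V\|_F^2/k\big),
\]
where the last term is zero if $k=0$. Now use $\log(1+y)\le\sqrt y$, $\log\binom mk\le2\sqrt{km}$ and $\sum_{\eta_i\ge\mu}\log(1+\mu/\eta_i)\le m\sqrt\mu+k(\sqrt\mu)$. With \eqref{eq:count} and the Cauchy--Schwarz inequality,
\[
\E\log\det(I+\mu T^{-1})\le Cm\{\log(1/\mu)\}^{-1/2}.
\]
Finally, $T\le U^*U+V^*V$ implies $n\int\log(1+\lambda/x)\,d\nu_{n,p}\le\log\det(I+\mu T^{-1})$.

\subsection{Proof of Theorem~\ref{thm:limit}}\label{app:limit}

Put $\Phi(\gamma,\lambda)=\int\log(x+\lambda)\,d\nu_\gamma$. Since $\E\int x\,d\nu_{n,p}$ is bounded, Lemma~\ref{lem:esd} shows that \eqref{eq:logdet} converges in probability to $\Phi(\gamma,\lambda)$ for $\lambda>0$. By Lemma~\ref{lem:small} this extends to $\lambda=0$, with a finite limit.

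The summands in \eqref{eq:logdet} are non-increasing in $k$. So $\Phi(\cdot,\lambda)$ is concave, and we denote its right derivative by $\log r(\cdot,\lambda)$. Moreover, $\log s_p(\lambda)$ lies between the averages of the $\lfloor hn\rfloor$ summands that follow it and that precede it. Letting $n\to\infty$ and then $h\to0$ gives $s_p(\lambda)\to r(\gamma,\lambda)$ in probability at every continuity point. This proves (i).

The monotone functions $\kappa\mapsto\log s_{\lfloor\kappa n\rfloor}(\lambda)$ are uniformly bounded in probability on $[0,\gamma]$. Hence they converge in $L^1(0,\gamma)$ in probability, and $\Phi(\gamma,\lambda)=\int_0^\gamma\log r(\kappa,\lambda)\,d\kappa$.

For (ii), write $k=\lfloor\kappa n\rfloor$ and define
\[
g_n(\kappa)=\frac{\PE_k}{\hat\sigma_k^2},\qquad g_n^\lambda(\kappa)=\frac1\lambda\log\frac{s_k(\lambda)}{s_k(0)},\qquad g^\lambda(\kappa)=\frac1\lambda\log\frac{r(\kappa,\lambda)}{r(\kappa,0)}.
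\]
We have just shown that $g_n^\lambda\to g^\lambda$ in $L^1(0,\gamma)$ in probability. By concavity of $\log s_k$, the function $g_n^\lambda\ge0$ increases to $g_n$ as $\lambda\downarrow0$. From \eqref{eq:logdet}, \eqref{eq:trace} and $y-\log(1+y)\le y^{3/2}$,
\[
\int_0^\gamma(g_n-g_n^\lambda)\,d\kappa\le\sqrt\lambda\int x^{-3/2}d\nu_{n,\lfloor\gamma n\rfloor}=\sqrt\lambda\;O_P(1).
\]
The limits $g^\lambda$ increase almost everywhere to a function $g$ with $\int_0^\gamma g=\int x^{-1}d\nu_\gamma<\infty$. Therefore $g_n\to g$ in $L^1(0,\gamma)$ in probability. As $\hat\sigma_k^2\le\hat\sigma_0^2=O_P(1)$, part (ii) follows with $q=rg$.

\subsection{Proof of Lemma~\ref{lem:sum}}\label{app:sum}

We use the following theorem of Killip and Nenciu \cite{KN}. Let $z_1,\dots,z_N$ be points on the unit circle with joint density proportional to $\prod_{i<j}|z_i-z_j|^\beta$. Independently, let $(\pi_1,\dots,\pi_N)$ have the Dirichlet distribution with all parameters $\beta/2$. Then the Verblunsky coefficients $\alpha_0,\dots,\alpha_{N-2}$ of $\sum_i\pi_i\delta_{z_i}$, which are its partial autocorrelations up to conjugation, are independent and rotation invariant, with $|\alpha_k|^2\sim\mathrm{Beta}\{1,\beta(N-k-1)/2\}$.

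Fix $p$ and $\theta>0$, take $\beta=2\theta/N$ and let $N\to\infty$. (For Jacobi matrices, this limit is related to Dirichlet processes in \cite{NTT}.) Multiply the measure by an independent variable $c_0\sim\mathrm{Gamma}(\theta)/\theta$, so that its weights become i.i.d. $\mathrm{Gamma}(\theta/N)/\theta$. Denote its Fourier coefficients by $c_d$. Given the points, the joint cumulant of $c_{d_1},\dots,c_{d_b}$ is
\[
(b-1)!\,\theta^{1-b}\,N^{-1}\sum_iz_i^{d_1+\dots+d_b}.
\]
The density of the points relative to independent uniform points is at most $N^\theta$. Indeed, $\prod_{i<j}|z_i-z_j|^2\le N^N$ by Hadamard's inequality, and the normalising constant is at least one by Jensen's inequality. Hoeffding's inequality therefore gives $N^{-1}\sum_iz_i^d\to0$ in probability for every $d\ne0$.

Each $c_d$ is $c_0$ times a polynomial in the $\alpha_k$ and their conjugates. Hence the matrices $(c_{i-j})_{0\le i,j\le p}$ converge, in law and in all moments, to a Toeplitz matrix $T$. Its Verblunsky coefficients are i.i.d., rotation invariant and independent of $c_0$, with $|\alpha_k|^2\sim\mathrm{Beta}(1,\theta)$. The joint cumulants of its entries are $(b-1)!\,\theta^{1-b}\,\mathbb I\{d_1+\dots+d_b=0\}$. In particular $\E T=I$. A block of size $b$ has $(b-1)!$ cyclic orders, so the moment-cumulant formula gives
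\begin{equation}\label{eq:gammamom}
\E\tr(T-I)^k=\sum_{\tau\in\mathcal D_k}\theta^{-l(\tau)}N_\tau(p),
\end{equation}
where $N_\tau(p)$ counts the integer points of $pP_\tau$. As $p\to\infty$, $N_\tau(p)/p^{l(\tau)+1}$ tends to the volume of $P_\tau$.

The matrix $T$ can also be analysed by the Levinson--Durbin recursion. Its prediction error variances are $\sigma_k^2=c_0\prod_{i<k}(1-|\alpha_i|^2)$. Its monic orthogonal polynomials satisfy $\phi_{k+1}=z\phi_k-\bar\alpha_k\phi_k^*$, where $\phi_k^*$ is the reversed conjugate polynomial. Averaging over the phase of $\alpha_k$ multiplies the squared coefficient norm $\|\phi_k\|^2$ by $1+|\alpha_k|^2$. Furthermore,
\[
\det T=\prod_{k=0}^p\sigma_k^2,\qquad \tr T^{-1}=\sum_{k=0}^p\frac{\|\phi_k\|^2}{\sigma_k^2},
\]
and, for $\theta>1$,
\[
\E\log(1-|\alpha_k|^2)=-\frac1\theta,\qquad \E\frac{1+|\alpha_k|^2}{1-|\alpha_k|^2}=\frac{\theta+1}{\theta-1}.
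\]
It follows that
\begin{equation}\label{eq:exact}
\E\log\det T=(p+1)\E\log c_0-\frac{p(p+1)}{2\theta},\qquad
\E\tr T^{-1}=\frac\theta{\theta-1}\sum_{k=0}^p\Big(\frac{\theta+1}{\theta-1}\Big)^k.
\end{equation}

Keep $p$ fixed and let $\theta\to\infty$. For even $K$, the Taylor polynomials of degree $K-1$ of $\log x$ and $1/x$ at $x=1$ have remainder at most
\begin{equation}\label{eq:remainder}
|x-1|^K\max(1,1/x).
\end{equation}
The variable $\tr T^{-1}\le\sum_k4^k/\sigma_k^2$ has a bounded second moment, and $\E\tr(T-I)^{2K}=O(\theta^{-K})$ by \eqref{eq:gammamom}. So the expected remainders are $O(\theta^{-K/2})$. We may therefore compare the coefficients of $\theta^{-l}$ in \eqref{eq:exact} with those obtained from \eqref{eq:gammamom}.

Divide these coefficients by $p^{l+1}$ and let $p\to\infty$. On one side we obtain the coefficients of $\gamma^{l+1}$ in $\mathcal A$ and $\mathcal B$. On the other side, for $l\ge1$, we obtain $-\frac12\mathbb I\{l=1\}$ and $2^l/(l+1)!$. This proves the lemma.

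\subsection{Proof of Theorem~\ref{thm:exp}}\label{app:exp}

The measures $\nu_\gamma$ do not depend on the process, so we take $\delta=1$ and all constants are absolute. The first two steps apply to both W and YW.

\emph{Truncation.} The volume of $P_\tau$ is at most one, because some $l(\tau)+1$ of the $u_i$ determine the others. Every $\tau\in\mathcal D_k$ has $l(\tau)\ge k/2$ and at most $l(\tau)$ cycles. The number of permutations with $l(\tau)=l\ge k/2$ is the $l$th elementary symmetric function of $1,\dots,k-1$, which is at most $(k^2/2)^l/l!\le(ek)^l$. Hence, for all three estimators and complex $|z|\le1/(12k)$,
\begin{equation}\label{eq:mk}
|m_k(z)|\le|z|\sum_{l\ge k/2}(2ek|z|)^l\le(6k|z|)^{k/2}.
\end{equation}
Let $K$ be even with $K\gamma\le1/800$. Put $\varepsilon=(400K\gamma)^{K/2}$ and assume that $\sqrt\varepsilon\le\gamma$. Define
\[
F(z,\lambda)=z\log(1+\lambda)+\sum_{k=2}^{K-1}\frac{(-1)^{k-1}m_k(z)}{k(1+\lambda)^k}.
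\]
By \eqref{eq:mk}, $F$ is bounded by a constant for complex $|z|\le1/(100K)$ and $|\lambda|\le1/2$. By Cauchy's estimates, $\partial_z^2F$, $\partial_z\partial_\lambda F$ and $\partial_z\partial_\lambda^2F$ are $O(K^2)$ on $[0,2\gamma]\times[0,1/4]$.

The bound \eqref{eq:remainder} also holds for the Taylor remainder of $\log(x+\lambda)$. By H\"older's inequality, Lemma~\ref{lem:small}(i) and \eqref{eq:mk}, its integral with respect to $\nu_\kappa$ is at most $M_K(\kappa)+CM_{3K}(\kappa)^{1/3}\le C\varepsilon$ for $\kappa\le2\gamma$. Thus, for such $\kappa$ and $0\le\lambda\le1/4$,
\begin{equation}\label{eq:approx}
|\Phi(\kappa,\lambda)-F(\kappa,\lambda)|+\Big|\int x^{-1}d\nu_\kappa-\partial_\lambda F(\kappa,0)\Big|\le C\varepsilon.
\end{equation}

\emph{Differentiation.} By concavity, $\log r(\kappa,\lambda)$ lies between the forward and backward difference quotients of $\Phi(\cdot,\lambda)$. With step $\sqrt\varepsilon$, \eqref{eq:approx} gives
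\begin{equation}\label{eq:r}
|\log r(\kappa,\lambda)-\partial_zF(\kappa,\lambda)|\le CK^2\sqrt\varepsilon,\qquad \sqrt\varepsilon\le\kappa\le\gamma.
\end{equation}
Take $\lambda=\varepsilon^{1/4}$. Almost everywhere on this range we get $g\ge g^\lambda\ge\partial_z\partial_\lambda F(\cdot,0)-CK^2\varepsilon^{1/4}$, and on $[0,\sqrt\varepsilon]$ we have $g\ge0$. By \eqref{eq:approx}, the integral of $g-\partial_z\partial_\lambda F(\cdot,0)$ over $(0,\gamma)$ is $O(\varepsilon)$. Together these facts imply
\begin{equation}\label{eq:g}
\int_0^\gamma|g(\kappa)-\partial_z\partial_\lambda F(\kappa,0)|\,d\kappa\le CK^2\varepsilon^{1/4}.
\end{equation}

\emph{The case W.} Take $K=2\lfloor1/(1600\gamma)\rfloor$, so that $\varepsilon\le2^{-K/2}$. By Lemma~\ref{lem:sum}, the functions $F(z,0)+z^2/2$ and $\partial_\lambda F(z,0)-(e^{2z}-1)/2$ vanish to order at least $K/2$ at zero. They are bounded on $|z|\le1/(100K)$. By the Schwarz lemma they are $O(\varepsilon)$ on $|z|\le2\gamma$, so their derivatives are $O(\sqrt\varepsilon)$ on $[0,\gamma]$. Now \eqref{eq:r} and \eqref{eq:g} show that $\log r(\gamma)+\gamma$ and $\int_0^\gamma|g(\kappa)-e^{2\kappa}|\,d\kappa$ are $O(e^{-c/\gamma})$. Since $q=rg$, the theorem follows.

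\subsection{Proof of Theorem~\ref{thm:exp2}}\label{app:exp2}

Fix $K=80$. For YW, \eqref{eq:r} and \eqref{eq:g} show that $\log r$ and $g$ are given by $\mathcal A'$ and $\mathcal B'$ to the required order.

For LS we replace \eqref{eq:remainder} by the bound $2|x-1|^K+|\log x|\,\mathbb I\{x<1/2\}$, which is valid for the logarithm. Take $\lambda=\exp(-\gamma^{-K/4})$. By Markov's inequality, \eqref{eq:mk} and Lemma~\ref{lem:small}(ii),
\[
\int_{x<1/2}|\log x|\,d\nu_\gamma\le2^KM_K(\gamma)\log(1/\lambda)+\int\log(1+\lambda/x)\,d\nu_\gamma=O(\gamma^{10}).
\]
So $\Phi(\gamma,0)=F(\gamma,0)+O(\gamma^{10})$. Difference quotients with step $\gamma^5$ then give $\log r(\gamma)=\partial_zF(\gamma,0)+O(\gamma^5)$.

It remains to compute the first coefficients of $\mathcal A$ and $\mathcal B$. The terms of \eqref{eq:moments} that contain no $R_C$ are those of W, and they are summed in Lemma~\ref{lem:sum}. The others involve only permutations with $l(\tau)\le2$ for YW and $l(\tau)\le3$ for LS. These are listed in Table~\ref{tab:perm}.

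\begin{table}[h]
\centering
\begin{tabular}{clcccc}
\toprule
$k$&type of $\tau$&number&volume&$\int\sum_CR_C$, LS&$\int\sum_CR_C$, YW\\
\midrule
2&(12)&1&1&0&1/3\\
3&(123)&1&1&0&1/2\\
3&(132)&1&1&1/2&1/2\\
4&(12)(34)&2&1&0&2/3\\
4&(13)(24)&1&2/3&1/3&1/3\\
\midrule
4&(1234)&1&1&0&\\
4&(1243)&4&1&1/2&\\
4&(1432)&1&1&2/3&\\
5&(12)(345)&5&1&0&\\
5&(12)(354)&5&1&1/2&\\
5&(13)(245)&5&2/3&1/3&\\
5&(13)(254)&5&2/3&7/15&\\
6&non-crossing pairings&5&1&0&\\
6&(12)(35)(46)&6&2/3&1/3&\\
6&(14)(26)(35)&3&1/2&1/3&\\
6&(14)(25)(36)&1&1/2&2/5&\\
\bottomrule
\end{tabular}
\caption{\small Permutations without fixed points with $l(\tau)\le3$, grouped by cyclic relabelling. All five non-crossing pairings of six elements are placed in one row.}
\label{tab:perm}
\end{table}

In the rows of volume one, the distinct $u_i$ are independent and uniform. Each $R_C$ is then zero, the range of two such points (mean $1/3$), or the range of three (mean $1/2$). The exception is $(1432)$, where $R_C=|u_1-u_3|+|u_2-u_4|$. The other rows are obtained as follows.
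\begin{itemize}
\item For $(13)(24)$, the pair $(d_1,d_2)$ has density $(1-|d_1|-|d_2|)_+$, and the two ranges are $|d_1|$ and $|d_2|$. Each integrates to $1/6$, and their product integrates to $1/30$. The type $(12)(35)(46)$ is the same with one additional free point.
\item For $(13)(245)$ and $(13)(254)$, the points $u_1,\dots,u_4$ form the same parallelogram and $u_5$ is free. The transposition contributes $1/6$. The cycle $(245)$ has range $|d_1|$ and contributes $1/6$. The range for $(254)$ is that of $\{u_2,u_3,u_5\}$, and it contributes
\[
2\int_0^1(1-x)\{x(1-x)+(1-x)^3/3\}\,dx=3/10.
\]
\item For $(14)(26)(35)$, given $|d_1|=x$, the points $u_2,u_3,u_4$ are free in an interval of length $1-x$. The ranges are $x$, $x$ and $|u_4-u_2|$. The integral is $2\int_0^1(1-x)^3\{2x+(1-x)/3\}\,dx=1/3$.
\item For $(14)(25)(36)$, the sums $u_i+u_{i+3}$ share one value $x\in[0,2]$. The points $u_1,u_3,u_5$ are free in an interval of length $\min(x,2-x)$, and the ranges are their three distances. The integral is $\int_0^2\min(x,2-x)^4\,dx=2/5$.
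\end{itemize}

For YW the polynomials $m_2,m_3,m_4$ thus differ from those of W by $-\frac13\gamma^3$, $-\gamma^4$ and $-\frac53\gamma^4$, up to $O(\gamma^5)$. Therefore
\[
\mathcal A=-\tfrac12\gamma^2+\tfrac16\gamma^3+\tfrac1{12}\gamma^4+O(\gamma^5),\qquad
\mathcal B=\tfrac12(e^{2\gamma}-1)-\tfrac13\gamma^3-\tfrac23\gamma^4+O(\gamma^5).
\]
Hence $\log\mathcal B'=2\gamma-\gamma^2-\frac23\gamma^3+O(\gamma^4)$. The two claims for YW follow from $q=rg$ and $q\ge1$.

For LS the differences in $m_3,\dots,m_6$ are, up to $O(\gamma^6)$,
\[
-\tfrac12\gamma^4,\qquad -\tfrac13\gamma^4+\big(\tfrac1{30}-\tfrac83\big)\gamma^5,\qquad -\tfrac{13}2\gamma^5,\qquad -\tfrac{17}5\gamma^5.
\]
Consequently
\[
\mathcal A=-\tfrac12\gamma^2-\tfrac1{12}\gamma^4+\big(-\tfrac1{120}+\tfrac23-\tfrac{13}{10}+\tfrac{17}{30}\big)\gamma^5+O(\gamma^6)
=-\tfrac12\gamma^2-\tfrac1{12}\gamma^4-\tfrac3{40}\gamma^5+O(\gamma^6),
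\]
and differentiation gives the claim for LS.

\end{document}
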